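\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sg}{\mathsf g}
\newcommand{\sw}{\mathsf w}
\newcommand{\sk}{\mathsf k}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Combined limits of the kinetic radiation model]
{The combined diffusion and low Mach number limits of radiation hydrodynamics with kinetic transfer and large radiation pressure}
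\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the low Mach number limit of the Navier--Stokes--Fourier equations coupled with the grey radiative transfer equation in $\R^3$. No moment closure is made, the Doppler terms are kept, and the radiation pressure may be as large as the gas pressure. The initial data may contain acoustic waves, temperature variations and radiative anisotropy of order one. In both the equilibrium and the non-equilibrium diffusion regimes, we prove uniform existence and convergence to zero Mach number systems in which gas and radiation are fully coupled. In a critical scaling the limit also contains a radiative viscosity and a thermal stress. At finite optical depth we obtain the zero Mach number equations coupled with stationary radiative transfer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
In a hot gas, photons carry much of the heat, and at high enough temperature much of the pressure as well. Flames and stellar interiors often move far more slowly than sound, although their temperature varies by a large factor. Such flows are computed with reduced models from which sound, and often the direction of the photons, have been removed. Our aim is to derive these models from the kinetic description.

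Let $\rho,u,\Theta$ be the density, velocity and temperature of a perfect gas. Let $I(t,x,\omega)$, $\omega\in\mathbb S^2$, be the frequency-integrated intensity. We write
\[
\av\phi=\frac1{4\pi}\int_{\mathbb S^2}\phi\,d\omega,\qquad \phi^\perp=\phi-\av\phi,\qquad E=\av I,\qquad F=\av{\omega I},\qquad D_t=\partial_t+u\cdot\nabla .
\]
The dimensionless equations of radiation hydrodynamics \cite{MM,LMH} are
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_t\rho+\rho\dv u=0,\\
&\rho D_tu+\frac1{\e^2}\nabla(\rho\Theta)=\dv\Psi(u)-\frac{\cP\eta}{\e^2}\av{\omega S},\\
&c_V\rho D_t\Theta+\rho\Theta\dv u=\kappa\Delta\Theta+\e^2\Psi(u):\nabla u-\cP h,\qquad h=\av{(1-\eta\,\omega\cdot u)S},\\
&\partial_tI+\frac1\eta\,\omega\cdot\nabla I=S .
\end{aligned}\right.
\end{equation}
Here $\Psi(u)=\mu(\nabla u+\nabla u^\top)+\mu'(\dv u)\mathbb I$, and the constants satisfy $\mu,\kappa,c_V>0$ and $2\mu+3\mu'\ge0$. Absorption, emission and isotropic scattering take place in the rest frame of the gas. Therefore
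\begin{equation}\label{source}
\begin{gathered}
S=\Gamma^{-3}\big[\lambda_a\sigma_a(\Theta^4-\Gamma^4I)+\lambda_s\sigma_s(E'-\Gamma^4I)\big],\\
\Gamma=\gamma(1-\eta\,\omega\cdot u),\qquad\gamma=(1-\eta^2|u|^2)^{-1/2},\qquad E'=\av{\Gamma^2I}.
\end{gathered}
\end{equation}
This is the source term of \cite[(1e)]{FML}, integrated over frequency for grey opacities. The opacities $\sigma_a,\sigma_s$ are arbitrary smooth positive functions of $(\rho,\Theta)$. We work in $\R^3$, with $(\rho,u,\Theta,I)=(1,0,1,1)$ at infinity.

The parameter $\e$ is the Mach number, $\eta$ is the ratio of the flow speed to the speed of light, and $\cP$ compares the radiation energy with the gas pressure. The numbers $\lambda_a,\lambda_s\ge0$ are the absorption and scattering rates. In the notation of \cite{LZ}, $\eta=1/\mathcal C$, $\lambda_a=\mathcal{CL}$ and $\lambda_s=\mathcal{CLL}_s$.

\subsection{Previous results on singular limits in radiation hydrodynamics}
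At fixed Mach number there are two classical diffusion limits, derived formally in \cite{LMH,BD}. In both of them $\cP\sim1$. The equilibrium limit corresponds to $\lambda_a=\eta^{-2}$, $\lambda_s=1$, and the non-equilibrium limit to $\lambda_a=1$, $\lambda_s=\eta^{-2}$. Ducomet and Ne\v casov\'a \cite{DN2} treated these regimes for weak solutions with well-prepared data, and Danchin and Ducomet \cite{DD1} for a barotropic P1 model. Ju, Li and Zhang \cite{JLZ1,JLZ2} treated the Euler equations with kinetic transfer and initial layers. It is pointed out in \cite{JLZ2} that convective terms are lost from the limit when the Doppler terms are dropped.

Without radiation, the low Mach number limit for ill-prepared data and large temperature variations is due to M\'etivier and Schochet \cite{MS} for the Euler equations. Alazard \cite{A,A2} proved it for heat-conducting and reacting flows. With radiation, the results in \cite{DN1,DD2,FLN,CCP} concern barotropic flows or small temperature variations.

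Large variations were reached by Jiang, Ju and Liao \cite{JJL} for the Euler--P1 model with well-prepared data. The closest work to ours is that of Li and Zhang \cite{LZ} on the Navier--Stokes--Fourier--P1 model. They take $\cP=\eta=\e$, $\lambda_a=1$ and constant opacities, without Doppler terms. In the diffusion regime they allow ill-prepared acoustic waves, but require the first time derivative of the radiation field to be initially bounded. In their scaling the limiting flow does not feel the radiation, and the radiation energy solves a passive equation.

To our knowledge, no low Mach number limit with large temperature variations has been proved for the transfer equation itself, or with a radiation pressure of order one. We do both here.

\subsection{Main results}
We first consider an optically thick gas:
\begin{equation}\label{thick}
0<\eta\le\e\le\cP\le1,\qquad 1\le\eta^2(\lambda_a+\lambda_s)\le2 .
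\end{equation}
Put $\lambda=\lambda_a$ and $\sigma=\eta^2(\lambda_a\sigma_a+\lambda_s\sigma_s)$. The non-equilibrium and equilibrium regimes are
\[
\text{(N)}\quad\lambda\le1,\qquad\qquad\text{(E)}\quad\lambda\ge\e^{-2}.
\]
No other relation between the parameters is imposed. In particular $\cP=1$ is allowed, and so is $\eta\ll\e$. The fluctuation of the total pressure is
\[
p=\frac1\e\Big(\rho\Theta+\frac\cP3E-1-\frac\cP3\Big).
\]
Let $\|\cdot\|_k$ be the norm of $H^k=H^k(\R^3)$, with values in $L^2(\mathbb S^2)$ for functions of $\omega$. With $\nu=(1+|x|^2)^{3/2}$, let $\|\phi\|_{k,\nu}=\|\nu\phi\|_k$ be the norm of $H^k_\nu$. We write $L^q_TH^k=L^q(0,T;H^k)$. \emph{Throughout, $s\ge4$ is an even integer.}

\begin{theorem}\label{T1}
For every $M_0>0$ there are $T,\e_0,M_1>0$ with the following property. Assume \eqref{thick}, $\e\le\e_0$, and either {\rm(N)} or {\rm(E)}. Let the initial data satisfy $\rho_0\ge1/M_0$ and
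\begin{equation}\label{data}
\|(p_0,u_0)\|_s+\|(\log\Theta_0,\log E_0)\|_{s+1,\nu}+\|I_0^\perp\|_{s+1}+\frac{\cP\eta}{\e^2}\|F_0\|_s\le M_0 .
\end{equation}
In case {\rm(E)} assume also that $\|\Theta_0^4-E_0\|_s\le\e M_0$. Then \eqref{sys} has a unique solution on $[0,T]$, continuous in $H^s$, such that
\begin{equation}\label{unif}
\|(p,u,\log\rho,\log\Theta,I-1)\|_{L^\infty_TH^s}+\|(u,\log\Theta)\|_{L^2_TH^{s+1}}+\eta^{-1}\|I^\perp\|_{L^2_TH^s}\le M_1 .
\end{equation}
\end{theorem}

\begin{remark}
No time derivative is assumed to be bounded at $t=0$. The last term in \eqref{data} says that the momentum of the photons is bounded on the scale of the momentum of the gas. It is no restriction when $\cP\eta\le\e^2$, as in \cite{LZ}. In case {\rm(E)} the initial exchange term $\lambda(\Theta_0^4-E_0)$ may be as large as $\e\eta^{-2}$.
\end{remark}

To state the limit, let $X^\circ$ denote the symmetric trace-free part of a matrix $X$. Put $\Omega=(\omega\otimes\omega)^\circ$ and
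\begin{equation}\label{stress}
q=-\frac{\nabla E}{3\sigma},\qquad\cF=\frac43Eu+q,\qquad
\mathbb S=\Big[\frac43E\,u\otimes u+2u\otimes q-\frac{8E}{15\sigma}\nabla u-\frac2{5\sigma}\nabla q\Big]^\circ .
\end{equation}

\begin{theorem}\label{T2}
Consider a sequence of solutions given by Theorem \ref{T1}, all in case {\rm(N)} or all in case {\rm(E)}, with $\e\to0$. Assume that $\cP$, $\eta^2\lambda_a$, $\eta^2\lambda_s$ and, in case {\rm(N)}, $\lambda$ converge, and that $\cP\eta^2/\e^2\to\delta\in[0,1]$. Put $\sigma_0^\e=\sigma(\rho_0^\e,\Theta_0^\e)$. Assume that $(\Theta_0^\e,E_0^\e)\to(\Theta_0,E_0)$ and
\begin{equation}\label{impulse}
\rho_0^\e u_0^\e+\frac{\cP\eta}{\e^2}F_0^\e-\frac{\cP\eta^2}{\e^2}\dv\frac{\av{\Omega I_0^\e}}{\sigma_0^\e}\longrightarrow\mathfrak m
\end{equation}
in distributions. (All this holds along a subsequence.) Then
\begin{gather*}
\big(\rho^\e-\rho,\ \Theta^\e-\Theta,\ I^\e-E-e^{-\sigma_0^\e t/\eta^2}(I_0^\e)^\perp\big)\to0\quad\text{in }C([0,T];H^s),\\
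u^\e\to u\ \text{ in }L^2_TH^s_{\rm loc},\qquad p^\e\to0\ \text{ in }L^2_TL^2_{\rm loc},\qquad
\eta^{-1}(I^\e)^\perp\to3\omega\cdot\cF\ \text{ in }L^1_TL^2_{\rm loc}.
\end{gather*}
With $\cP,\lambda,\sigma$ now denoting their limits, there is a function $\varpi$ such that
\begin{equation}\label{limit}
\left\{\begin{aligned}
&D_t\rho+\rho\dv u=0,\qquad\rho\Theta+\tfrac\cP3E=1+\tfrac\cP3,\\
&\partial_t(\rho u+\delta\cF)+\dv(\rho u\otimes u+\delta\,\mathbb S)+\nabla\varpi=\dv\Psi(u),\\
&c_V\rho D_t\Theta+\rho\Theta\dv u=\kappa\Delta\Theta-\cP h,\\
&D_tE+\tfrac43E\dv u+\dv q=h .
\end{aligned}\right.
\end{equation}
In case {\rm(N)}, $h=\lambda\sigma_a(\Theta^4-E)$. In case {\rm(E)}, $E=\Theta^4$, and $h$ is eliminated between the last two equations. At $t=0$ we have $(\Theta,E)=(\Theta_0,E_0)$ and $\curl(\rho u+\delta\cF)=\curl\mathfrak m$. This problem has only one solution with $\inf\rho>0$ and
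\begin{equation}\label{class}
(\log\Theta,\log E)\in L^\infty_TH^{s+1}_\nu\cap L^2_TH^{s+2}_\nu,\qquad u\in L^\infty_TH^s\cap L^2_TH^{s+1}.
\end{equation}
\end{theorem}

\begin{remark}
If sound is much slower than light, then $\delta=0$. In that case \eqref{limit} is the two-temperature zero Mach number system in case {\rm(N)}. In case {\rm(E)} it is the one-temperature system with pressure $\rho\Theta+\cP\Theta^4/3$ and Rosseland conductivity $\kappa+4\cP\Theta^3/(3\sigma)$. The initial photons still act on the limit through \eqref{impulse}.

In the scaling $\eta=\e$, $\cP=1$ we have $\delta=1$. The third term of $\mathbb S$ is the classical radiative viscosity \cite{MM}. The fourth is a stress caused by gradients of the radiation temperature, analogous to the thermal stress in the ghost effect of rarefied gases \cite{So}. Thus the P1 ansatz is correct to first order in $\eta$, but for $\delta>0$ the second angular harmonic also enters the limit.
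\end{remark}

The third regime is that of combustion. The optical depth is of order one, and radiation carries as much heat as convection:
\[
\text{(T)}\quad\cP=\eta\le\e^2,\qquad\lambda_a=\lambda_s=\eta^{-1}.
\]

\begin{theorem}\label{T3}
For every $M_0>0$ there are $T,\e_0>0$ such that, under {\rm(T)}, $\e\le\e_0$ and
\[
\|(\e^{-1}(\rho_0\Theta_0-1),u_0,I_0-1)\|_s+\|\log\Theta_0\|_{s+1,\nu}\le M_0,
\]
system \eqref{sys} has a unique solution on $[0,T]$, and the first two norms in \eqref{unif} are bounded uniformly. Suppose that $\e\to0$ and $\eta/\e^2\to\delta'$, and that $\Theta_0^\e\to\Theta_0$ and $\rho_0^\e u_0^\e\to\mathfrak m$ in distributions. Then $(\rho^\e,\Theta^\e,u^\e)$ converges as in Theorem \ref{T2}, and $I^\e-I\to0$ in $L^2_TH^s$. The limit is the only solution of
\begin{equation}\label{limitT}
\left\{\begin{aligned}
&D_t\rho+\rho\dv u=0,\qquad\rho\Theta=1,\\
&\rho D_tu+\nabla\varpi=\dv\Psi(u)+\delta'(\sigma_a+\sigma_s)F,\\
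&(c_V+1)\rho D_t\Theta=\kappa\Delta\Theta+\sigma_a(E-\Theta^4),\\
&\omega\cdot\nabla I=\sigma_a(\Theta^4-I)+\sigma_s(E-I)
\end{aligned}\right.
\end{equation}
with $(\Theta,u)$ as in \eqref{class}, $I-1\in L^\infty_TL^2$, and $\Theta=\Theta_0$, $\curl(\rho u)=\curl\mathfrak m$ at $t=0$.
\end{theorem}

\begin{remark}
Models of the type \eqref{limitT} were derived formally in \cite{TSGKS}. Our results are local in time, and the proofs use $\mu,\kappa>0$. We do not treat the range $1\ll\lambda\ll\e^{-2}$ under \eqref{thick}, nor the weaker scattering rates that are also studied for the P1 model in \cite{LZ}.
\end{remark}

We now describe the proof. When $\cP\sim1$, the gas pressure varies by order one, and its gradient balances a radiative force of size $\e^{-2}$. So radiation is not a perturbation of the gas. Moreover, the weighted time derivatives used in \cite{LZ} are unbounded in the kinetic initial layer.

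We therefore take no time derivative of the solution. We compare it, in the quadratic form of the entropy, with a reference state of constant total pressure. This state is transported by the \emph{actual} velocity, but it expands at a rate $Q$ of its own. As a result it stays within $O(\e)$ of the density and temperature although sound waves of order one are present, and $Q$ has no fast oscillations. The comparison follows the idea of relative entropy. Subtracting $\nabla\Delta^{-1}Q$ from $u$ plays the role of the effective velocity in \cite{A,LZ}.

Spatial derivatives create singular commutators. M\'etivier and Schochet \cite{MS} avoid them by applying powers of the acoustic operator. We extend this device to the kinetic system. We construct an elliptic operator with scalar principal symbol that commutes exactly with the acoustic operator of the gas--photon mixture and with the projections onto the relaxing modes. Every other singular commutator then contains a relaxing mode and is absorbed by the dissipation.

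\subsection*{Notations}
We write $\|\cdot\|=\|\cdot\|_0$, and $(\cdot,\cdot)$ for the $L^2$ product. The constants $C_0$ and $c$ depend only on $M_0$, $s$ and the fixed coefficients. The constants $C_M$ may also depend on a bootstrap bound $M$, and $o_M$ stands for $C_M(\sqrt T+\sqrt\e)$. None of them depends on $\e,\eta,\cP,\lambda_a,\lambda_s$ otherwise.

\smallskip
Section \ref{S2} constructs the reference state and proves a local decay lemma. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The Appendix contains the computations with the source term.

\section{Preliminaries}\label{S2}

We use Moser's estimates for products, commutators and compositions without comment. We also use $\|\phi\psi\|\le C\|\phi\|_j\|\psi\|_k$ for $j,k\ge0$, $j+k\ge2$. A function in $H^k_\nu$ has a Fourier transform that is bounded on the unit ball. Hence
\begin{equation}\label{riesz}
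\|\nabla\Delta^{-1}\phi\|_{k+1}\le C\|\phi\|_{k,\nu},\qquad k\in\mathbb Z .
\end{equation}
The operator $J=(1-\eta^2\Delta)^{-1}$ satisfies
\begin{equation}\label{J}
\|J\phi\|_{k+j}\le C\eta^{-j}\|\phi\|_k,\qquad\|(1-J)\phi\|_k\le C\eta^j\|\phi\|_{k+j},\qquad j=0,1,2 .
\end{equation}

For fixed parameters, \eqref{sys} is a symmetric hyperbolic--parabolic system coupled to a transport equation through terms of order zero. The standard iteration \cite{Kaw} gives a unique local solution with $(\log\rho,u,\log\Theta,I-1)\in C([0,T];H^s)$ and $(u,\log\Theta)\in L^2_TH^{s+1}$. It can be continued as long as the first of these norms is bounded and $\eta|u|\le1/2$.

The following expansion is proved in the Appendix.

\begin{lemma}\label{Lsource}
Assume \eqref{thick}, $\|(\log\rho,\log\Theta,I-1)\|_s\le C_0$, and that $\eta\|u\|_s$ is small. Put $\sk=\eta^{-1}\|u\|_s\|I^\perp\|_s+\|u\|_s^2$. Then
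\begin{align*}
h&=\lambda\gamma^{-1}\sigma_a(\Theta^4-E)+\mathsf r_0,&\|\mathsf r_0\|_s&\le C_0\lambda\eta^2\sk,\\
S^\perp&=-\eta^{-2}\sigma\,(I^\perp-4\eta E\,\omega\cdot u)+\mathsf r_1,&\|\mathsf r_1\|_s&\le C_0\big(\sk+\lambda\eta\|u\|_s\|\Theta^4-E\|_s\big).
\end{align*}
\end{lemma}

Next we define the reference state. For $Z=(\bar\theta,\bar\zeta)$ put
\[
\bar\Theta=e^{\bar\theta},\qquad\bar E=e^{4\bar\zeta},\qquad\bar P=1+\tfrac\cP3(1-\bar E),\qquad\bar\rho=\bar P/\bar\Theta .
\]
A bar on an opacity means that it is evaluated at $(\bar\rho,\bar\Theta)$. Given a vector field $u$, we consider
\begin{equation}\label{ref}
\left\{\begin{aligned}
&D_t\bar\rho+\bar\rho Q=0,\\
&c_V\bar\rho D_t\bar\Theta+\bar PQ=\kappa\Delta\bar\Theta-\cP\bar h,\\
&D_t\bar E+\tfrac43\bar EQ=\dv\big(\nabla\bar E/3\bar\sigma\big)+\bar h .
\end{aligned}\right.
\end{equation}
The system is closed by $\bar h=\lambda\bar\sigma_a(\bar\Theta^4-\bar E)$ in case (N), and by $\bar E=\bar\Theta^4$ in case (E). The function $Q$ is an unknown, and it need not equal $\dv u$. We set
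\[
\bar u=\nabla\Delta^{-1}Q,\qquad\bar F=\frac43\bar E\bar u-\frac{\nabla\bar E}{3\bar\sigma},\qquad N(t)=1+\|Z\|_{s+2,\nu}+\|\partial_tZ\|_{s,\nu}.
\]

\begin{lemma}\label{Lref}
Let $\cP\in[0,1]$, $\|Z(0)\|_{s+1,\nu}\le C_0$ and $\bar P(0)\ge c$. Let $u\in C([0,T];H^s)$ with $\|u\|_s\le M$. If $T\le T(M)$, then \eqref{ref} has a unique solution $Z\in C([0,T];H_\nu^{s+1})$ with $N\in L^2(0,T)$. It satisfies $\bar P\ge c/2$ and
\begin{equation}\label{refest}
\begin{aligned}
\|N\|_{L^2(0,T)}+\|Z\|_{s+1,\nu}+\|\bar h\|_{s-1}+\|(\bar u,\bar F)\|_s&\le C_0,\\
\|\bar h\|_s+\|(\bar u,\bar F)\|_{s+1}+\|\partial_t(\bar u,\bar F)\|_{s-1}&\le C_0N .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first equation gives $Q=D_t\bar\theta+(4\cP\bar E/3\bar P)D_t\bar\zeta$. In case (N), insert this in the other two equations, and multiply the last one by $\cP+d$ with $d>0$. We obtain
\begin{equation}\label{para}
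A(Z)D_tZ=K(Z)\Delta Z+B(Z,\nabla Z),\qquad B(0,0)=0,
\end{equation}
where $K$ is diagonal and positive. With $\xi_3=\xi_1+(4\cP\bar E/3\bar P)\xi_2$,
\[
A\xi\cdot\xi=c_V\bar P\xi_1^2+\bar P\xi_3^2+4(\cP+d)\bar E\xi_2^2+\tfrac43d\,\bar E\,\xi_2\xi_3 .
\]
On a compact set of states with $\bar P>0$ this form is positive definite, uniformly in $\cP$, if we fix $d\le\min\bar P/\bar E$. In case (E), add the second equation to $\cP$ times the third. This gives a scalar equation \eqref{para} for $\bar\theta=\bar\zeta$, whose coefficient $A$ is the form above with $d=0$ and $\xi=(1,1)$. The third equation then defines $\bar h$.

Let $X=\sup_t\|Z\|_{s+1,\nu}$. By \eqref{para}, $\|\partial_tZ\|_{s-1,\nu}\le C(X,M)$. So for a short time $Z$ stays in a fixed compact set of states. For $|\alpha|\le s$, the function $Y=\nu\partial^\alpha Z$ satisfies
\[
\|A\partial_tY-\dv(K\nabla Y)\|\le C(X,M).
\]
Testing with $\partial_tY$ gives $\frac d{dt}(K\nabla Y,\nabla Y)+c\|\partial_tY\|^2\le C(X,M)$. The equation then gives $\|\Delta Y\|\le C_0\|\partial_tY\|+C(X,M)$. Hence
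\[
X^2+\|N\|_{L^2}^2\le C_0+TC(X,M),
\]
which bounds the left side by $C_0$ for $T\le T(M)$. The same estimate solves the linearized problem, by the method of continuity starting from $A=\mathbb I$. The usual iteration, which contracts in $H^1_\nu$, then gives existence and uniqueness.

By \eqref{para}, $Q$ and $\bar h$ are smooth functions of $(Z,\nabla Z,\Delta Z)$. They are affine in $\Delta Z$, vanish at zero, and \emph{do not contain $u$}. Thus
\[
\|(Q,\bar h)\|_{s-1,\nu}\le C_0,\qquad\|(Q,\bar h)\|_{s,\nu}+\|\partial_tQ\|_{s-2,\nu}\le C_0N .
\]
Now \eqref{refest} follows from \eqref{riesz}.
\end{proof}

The last lemma is a first-order version of the local energy decay of \cite{MS}. We prove it with the RAGE theorem, which was used for acoustic waves by Feireisl \cite{Fe}. For positive functions $a,b$ and $U=(\pi,m)$ with values in $\R\times\R^3$, put
\begin{equation}\label{A0}
\cA_0U=\big(a\dv(bm),\ b\nabla(a\pi)\big).
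\end{equation}

\begin{lemma}\label{Ldecay}
Let $(a^\e,b^\e)\to(a,b)$ in $C([0,T];W^{3,\infty})$, with $a,b\ge c$. Assume that $a$ and $b$ differ from constants by $O(|x|^{-3})$, together with their derivatives up to order two. Let $\cA_0^\e$ be the operator \eqref{A0} with coefficients $a^\e,b^\e$. Suppose that $U^\e$ is bounded in $C([0,T];H^3)$, and that $R^\e=\partial_tU^\e+\e^{-1}\cA_0^\e U^\e$ is bounded in $L^1_TH^2$. Then $\pi^\e\to0$ and $\dv(b^\e m^\e)\to0$ in $L^2_TL^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Fix $t_0$, and let $L$ be the skew-adjoint operator \eqref{A0} with coefficients $a(t_0),b(t_0)$. If $LU=ikU$ with $k\ne0$, then $y=ab\pi\in L^2$ solves
\[
-\Delta y+b^{-1}(\Delta b)y=k^2(ab)^{-2}y .
\]
Kato's theorem \cite{K} says that $-\Delta+V$ has no positive eigenvalue if $V$ is bounded and $V=o(|x|^{-1})$. So $y=0$ and $U=0$. Thus the only eigenspace of $L$ is $\ker L=\{\pi=0,\ \dv(bm)=0\}$.

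Let $\chi\in C_c^\infty(\R^3)$, and let ${\rm pr}$ be the projection onto the first component. The operator $\mathsf C=\chi\,({\rm pr},{\rm pr}\,L)(1+L)^{-2}$ vanishes on $\ker L$. It is compact, because ${\rm pr}$ maps the domain of $L$ into $H^1$. The RAGE theorem \cite[Section 5.4]{CFKS} says that for a compact operator, the time averages of its conjugates by the group tend to zero in norm on the continuous subspace. Hence
\[
\frac1{\tau_0}\int_0^{\tau_0}\|\mathsf Ce^{-\tau L}X\|^2d\tau\le\beta(\tau_0,t_0)\|X\|^2\qquad(X\in L^2),
\]
where $\beta$ is bounded and tends to zero as $\tau_0\to\infty$, for each $t_0$.

Put $X^\e=(1+L)^2U^\e$, which is bounded in $L^2$. For fixed $\tau_0$ and $0\le\tau\le\tau_0$, Duhamel's formula gives
\[
\|X^\e(t_0+\e\tau)-e^{-\tau L}X^\e(t_0)\|\le C\int_{t_0}^{t_0+\e\tau_0}\|R^\e\|_2\,dt+o(1).
\]
The right side is bounded and tends to zero in $L^1(dt_0)$. Also, $\mathsf CX^\e=\chi(\pi^\e,a^\e\dv(b^\e m^\e))+o(1)$ on this time window. Averaging over $\tau$ and integrating over $t_0$, we find
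\[
\limsup_{\e\to0}\int_0^T\|\chi(\pi^\e,a^\e\dv(b^\e m^\e))\|^2dt\le C\int_0^T\beta(\tau_0,t_0)\,dt_0 .
\]
Let $\tau_0\to\infty$.
\end{proof}

\section{Uniform estimates}\label{S3}

In this section the assumptions of Theorem \ref{T1} hold, and $(\rho,u,\Theta,I)$ is the local solution. Let $Z$ solve \eqref{ref} with this velocity $u$ and with $\bar\Theta(0)=\Theta_0$. In case (N) we also prescribe $\bar E(0)=E_0$. Since $\bar P(0)=\rho_0\Theta_0+O(\e)$, Lemma \ref{Lref} applies. With $\bar\sigma_0=\bar\sigma|_{t=0}$, define
\[
\bar I=J\bar E+3\eta\,\omega\cdot J\bar F,\qquad I^L=e^{-\bar\sigma_0t/\eta^2}I_0^\perp,\qquad F^L=\av{\omega I^L}.
\]
Let $\ell(t)=\eta^{-1}e^{-ct/\eta^2}$ with $c$ small. Then $\|\ell\|_{L^2}\le C_0$, and \eqref{data} gives
\begin{equation}\label{layer}
\|I^L\|_{s+1}+\eta^2\|\partial_tI^L\|_s\le C_0\eta^2\ell^2\le C_0\eta\ell,\qquad
\sqrt t\,\|I^L\|_s\le C_0\eta^2\ell,\qquad\frac{\cP\eta}{\e^2}\|\partial_tF^L\|_s\le C_0\ell^2 .
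\end{equation}
We introduce new unknowns $(r,\vartheta,v,f)$ by
\begin{equation}\label{ansatz}
\rho=\bar\rho e^{\e r},\qquad\Theta^4=\bar\Theta^4(1+4\e\vartheta),\qquad u=\bar u+v,\qquad I=\bar I+I^L+\e f .
\end{equation}
We also put
\[
\mathsf e=\av f,\qquad g=f^\perp-\frac{4\eta}\e\bar E\,\omega\cdot v,\qquad
w=\begin{cases}0&\text{in case (N)},\\4\bar E\vartheta-\mathsf e&\text{in case (E)}.\end{cases}
\]
The relaxing modes are $g$ and $w$. The normalized unknown and the dissipation are
\begin{gather*}
W=(W_r,W_\vartheta,W_v,W_f)=\Big(\sqrt{\bar P}\,r,\ \sqrt{c_V\bar P}\,\vartheta,\ \sqrt{\bar\rho}\,v,\ \sqrt{\cP/4\bar E}\,f\Big),\\
\cD=\|(\vartheta,v)\|_{s+1}+\sqrt\cP\big(\eta^{-1}\|g\|_s+\sqrt\lambda\,\|w\|_s\big).
\end{gather*}
Thus $W$ takes values in $\mathcal H=\R\times\R\times\R^3\times L^2(\mathbb S^2,d\omega/4\pi)$. By \eqref{data}, \eqref{J} and \eqref{refest},
\begin{equation}\label{init}
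\|W(0)\|_s\le C_0,\qquad\|u\|_s\le C_0(1+\|W\|_s).
\end{equation}

\begin{prop}\label{P}
Let $\mathcal M(T)=\sup_{[0,T]}(\|u\|_s+\|W\|_s)+\|\cD\|_{L^2(0,T)}$. There is a constant $M_*$ of the type $C_0$ with the following property. For every $M$ there are $T(M),\e(M)>0$ such that, if $T\le T(M)$ and $\e\le\e(M)$, then $\mathcal M(T)\le M$ implies $\mathcal M(T)\le M_*$.
\end{prop}

We assume $\mathcal M(T)\le M$, and we decrease $T(M)$ and $\e(M)$ when necessary. Since $\cP\ge\e$, we have $\|\e f\|_s\le C_M\sqrt\e$. So we may suppose that the hypotheses of Lemma \ref{Lsource} hold.

Two classes of error terms occur. For a nonnegative function $\phi(t)$, we write
\begin{align*}
\phi\in\cR_1&\quad\text{if}\quad\phi\le\phi_0+C_0\ell^2\|W\|_s\ \text{ with }\ \|\phi_0\|_{L^1(0,T)}\le C_0+o_M,\\
\phi\in\cR_2&\quad\text{if}\quad\phi\le\phi_0+C_0\ell\,\|W\|_s\ \text{ with }\ \|\phi_0\|_{L^2(0,T)}\le C_0+o_M .
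\end{align*}
We will use the following three rules constantly:
\begin{equation}\label{rules}
\begin{gathered}
C_M+C_0N+C_0\ell(1+\|u\|_s)+C_M\sqrt\e\,\cD\in\cR_2,\qquad C_0\ell^2(1+\|u\|_s)\in\cR_1,\\
C_M(\phi+\cD)\in\cR_1\quad\text{for all }\phi\in\cR_2 .
\end{gathered}
\end{equation}
The last one follows from the Cauchy--Schwarz inequality in time. For example,
\begin{equation}\label{Iperp}
I^\perp=3\eta\,\omega\cdot J\bar F+4\eta\bar E\,\omega\cdot v+\e g+I^L,\qquad\eta^{-1}\|\e g\|_s\le\sqrt\e\,\cD,
\end{equation}
and therefore $\sk\in\cR_2$.

We begin with the transfer equation.

\begin{lemma}\label{Lrad}
Let $H=(h-J\bar h)/\e$. There are $G_1,G_2$ with zero angular mean such that, with $G=G_1+G_2$,
\begin{gather}
\eta\av{\omega S}=\tfrac13\nabla\bar E+\eta\partial_tF^L+\e\av{\omega G_1},\label{force}\\
\partial_tf+\frac1\eta\,\omega\cdot\nabla f-\frac4{3\e}\,v\cdot\nabla\bar E=H+\frac1\eta G+R_f,\label{feq}\\
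\sqrt\cP\,\|G_1+\eta^{-1}\bar\sigma g\|_s+\|G_2\|_s\in\cR_2,\qquad\sqrt\cP\,\|R_f\|_s\in\cR_1 .\notag
\end{gather}
In case {\rm(N)}, $\sqrt\cP\|H\|_s\in\cR_1$. In case {\rm(E)}, $\sqrt{\cP/\lambda}\,\|H-\lambda\bar\sigma_aw\|_s\in\cR_2$.
\end{lemma}

\begin{proof}
Define $G_1$ by $S^\perp=\eta^{-1}\omega\cdot\nabla\bar E+\partial_tI^L+(\e/\eta)G_1$. Then \eqref{force} holds. Lemma \ref{Lsource}, \eqref{Iperp} and the definition of $\bar F$ give
\[
G_1=-\frac\sigma\eta g+\frac{\sigma-\bar\sigma}{\e\bar\sigma}\,\omega\cdot\nabla\bar E+\frac{\bar\sigma_0-\sigma}{\e\eta}I^L
+\frac\sigma\e\,\omega\cdot\big[3(1-J)\bar F+4(E-\bar E)u\big]+\frac\eta\e\,\mathsf r_1 .
\]
We have
\[
\|\sigma-\bar\sigma\|_s\le C_0\e\|W\|_s,\qquad\|\bar\sigma-\bar\sigma_0\|_s\le C_0\sqrt t,\qquad E-\bar E=(J-1)\bar E+\e\mathsf e .
\]
In case (E) we also have
\begin{equation}\label{gap}
\Theta^4-E=\e w+(1-J)\bar E .
\end{equation}
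Add $\eta^{-1}\bar\sigma g$ to the first term of $G_1$, and multiply by $\sqrt\cP$. By \eqref{J}, \eqref{layer} and $\eta\le\e$, the five terms are then bounded in $H^s$ by
\[
\e C_M\cD,\qquad C_M,\qquad C_0\ell(1+\|W\|_s),\qquad C_0N+C_M,\qquad C_0\sk+C_M .
\]
All of these belong to $\cR_2$.

The left side of \eqref{feq}, without its last term, equals $\e^{-1}[S-(\partial_t+\eta^{-1}\omega\cdot\nabla)(\bar I+I^L)]$. The anisotropic part of this expression is $\eta^{-1}(G_1+G_2)$, where
\begin{equation}\label{G2}
G_2=\frac1\e\,\omega\cdot\nabla(1-J)\bar E-\frac{3\eta^2}\e\,\omega\cdot\partial_tJ\bar F-\frac{3\eta}\e\,\Omega:\nabla J\bar F-\frac1\e(\omega\cdot\nabla I^L)^\perp .
\end{equation}
By \eqref{J}, \eqref{refest} and \eqref{layer}, $\|G_2\|_s\le C_0(N+\ell)$. For the isotropic part, we use $\av S=h+\eta u\cdot\av{\omega S}$, \eqref{force}, and the following consequence of \eqref{ref}:
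\[
\partial_t\bar E+\dv\bar F=\bar h+\big(\tfrac13u-\tfrac43v\big)\cdot\nabla\bar E .
\]
This gives \eqref{feq} with
\[
R_f=\frac{1-J}\e\Big[\big(\tfrac13u-\tfrac43v\big)\cdot\nabla\bar E\Big]+u\cdot\av{\omega G_1}+\frac\eta\e\,u\cdot\partial_tF^L-\frac1{\e\eta}\dv F^L .
\]
So $\sqrt\cP\|R_f\|_s\le C_M(N+\cD+\sqrt\cP\|G_1\|_s)+C_0\ell^2(1+\|u\|_s)$, which is in $\cR_1$.

In case (N) we have $\|\bar h\|_{s+1}\le C_0$ and
\[
\e H=\lambda\big[\gamma^{-1}\sigma_a(\Theta^4-E)-\bar\sigma_a(\bar\Theta^4-\bar E)\big]+\mathsf r_0+(1-J)\bar h .
\]
Hence $\sqrt\cP\|H\|_s\le C_M+C_0\sk$. In case (E), \eqref{gap} gives
\[
\frac{H-\lambda\bar\sigma_aw}{\sqrt\lambda}=\sqrt\lambda\,(\gamma^{-1}\sigma_a-\bar\sigma_a)w+\frac{\sqrt\lambda}\e\gamma^{-1}\sigma_a(1-J)\bar E+\frac{\mathsf r_0-J\bar h}{\e\sqrt\lambda}.
\]
Here $\e^{-2}\le\lambda\le2\eta^{-2}$. So $\sqrt\cP$ times the right side is bounded in $H^s$ by $\e C_M\cD+C_0(N+\sk)$.
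\end{proof}

When $\lambda\gg\e^{-2}$, the dissipation does not control the heat exchange $h$. The next lemma supplies the missing bound.

\begin{lemma}\label{Lh}
We have $h=h_1+h_2$ with $\|h_1\|_{L^1_TH^s}+\|h_2\|_{L^2_TH^{s-1}}\le o_M$.
\end{lemma}

\begin{proof}
In case (N), $\|h\|_s\le C_0(1+\sk)$, and we take $h_2=0$. In case (E), put $y=\Theta^4-E$ and $\beta=4\Theta^3/(c_V\rho)$. The last two equations of \eqref{sys} give $\partial_ty+\lambda\mathsf cy=\Xi_1+\Xi_2$, where $\mathsf c=\gamma^{-1}\sigma_a(1+\cP\beta)$ and
\begin{align*}
\Xi_1&=\eta^{-1}\dv F^L-\eta u\cdot\av{\omega S}-(1+\cP\beta)\mathsf r_0,\\
\Xi_2&=\eta^{-1}\dv(F-F^L)-u\cdot\nabla\Theta^4+\beta\big(\kappa\Delta\Theta+\e^2\Psi(u):\nabla u-\rho\Theta\dv u\big).
\end{align*}
By \eqref{layer}, \eqref{Iperp} and \eqref{force},
\[
\|\Xi_1\|_s\le C_M\big(1+\ell+\sk+\sqrt\cP\|G_1\|_s\big),\qquad\|\Xi_2\|_{s-1}\le C_M(1+\sqrt\e\,\cD).
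\]
Therefore $\|y(0)\|_s+\|\Xi_1\|_{L^1_TH^s}+\|\Xi_2\|_{L^2_TH^{s-1}}\le o_M$.

The function $\mathsf c$ is bounded below and differs from a constant by a bounded element of $H^s$. So multiplication by $\exp(-\lambda\int_{t'}^t\mathsf c)$ has norm at most $C_0e^{-c\lambda(t-t')}$ on $H^s$ and on $H^{s-1}$. Duhamel's formula and Young's convolution inequality give $\lambda y=y_1+y_2$ with $\|y_1\|_{L^1_TH^s}+\|y_2\|_{L^2_TH^{s-1}}\le o_M$. Take $h_1=\gamma^{-1}\sigma_ay_1+\mathsf r_0$ and $h_2=\gamma^{-1}\sigma_ay_2$.
\end{proof}

We now write the whole system in terms of $W$. Define linear maps on $\mathcal H$ by
\[
\sg W=W_f^\perp-\frac{2\eta}\e\sqrt{\frac{\cP\bar E}{\bar\rho}}\;\omega\cdot W_v,\qquad
\sw W=2\sqrt{\frac{\cP\bar E}{c_V\bar P}}\;W_\vartheta-\av{W_f}.
\]
The map $\sg$ takes values in the functions of $\omega$ with zero mean. In case (N) we set $\sw=0$ instead. Thus $(\sg W,\sw W)=\sqrt{\cP/4\bar E}\,(g,w)$. Let $\sP_p$ be the constant projection onto the components $(W_\vartheta,W_v)$. Put
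\[
\cT W=(u\cdot\nabla W_r,0,0,0),\qquad\cK W=-\bar\rho^{-1}\big(0,\ \kappa c_V^{-1}\Delta W_\vartheta,\ \dv\Psi(W_v),\ 0\big).
\]
Finally, define the singular operator $\cA$ by
\begin{equation}\label{Aform}
(\cA W,W')=\int\frac1\e\Big[\bar P(r'+\vartheta')\dv v+v'\cdot\nabla\big(\bar P(r+\vartheta)\big)\Big]
+\frac\cP{4\bar E}\Big\langle f'\Big(\frac{\omega\cdot\nabla f}\eta-\frac{4v\cdot\nabla\bar E}{3\e}\Big)\Big\rangle dx,
\end{equation}
where $(r',\vartheta',v',f')$ corresponds to $W'$.

\begin{lemma}\label{Lsys}
Let $\mathcal L=\partial_t+\cA+\cT+\cK+\eta^{-2}\bar\sigma\sg^*\sg+\lambda\bar\sigma_a\sw^*\sw$. Then
\begin{equation}\label{Weq}
\mathcal LW=R_0+R_p+\eta^{-1}\sg^*R_g+\sqrt\lambda\,\sw^*R_w,
\end{equation}
where $R_p=\sP_pR_p$, $\|R_0\|_s\in\cR_1$ and $\|R_p\|_{s-1}+\|R_g\|_s+\|R_w\|_s\in\cR_2$.
\end{lemma}

\begin{proof}
Since $\dv u=Q+\dv v$, the two continuity equations give
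\begin{equation}\label{req}
D_tr+\e^{-1}\dv v=0 .
\end{equation}

Next, divide the temperature equations in \eqref{sys} and \eqref{ref} by $\rho\Theta$ and $\bar P$ respectively. Subtract them, and multiply by $\bar P(1+4\e\vartheta)/\e$. With $\mathsf j=e^{-\e r}(1+4\e\vartheta)^{3/4}$ we get
\begin{equation}\label{theq}
c_V\bar P\partial_t\vartheta+\frac{\bar P}\e\dv v-\kappa\bar\Theta\Delta\vartheta
=-\cP H+\cP\frac{1-J}\e\bar h-\cP\frac{\mathsf j-1}\e h+R_\vartheta,
\end{equation}
where
\[
R_\vartheta=\frac\kappa\e\big(\mathsf j\Delta\Theta-(1+4\e\vartheta)\Delta\bar\Theta-\e\bar\Theta\Delta\vartheta\big)
+\e\,\mathsf j\,\Psi(u):\nabla u-c_V\bar Pu\cdot\nabla\vartheta+4\vartheta(\cP\bar h-\bar P\dv v).
\]
Since $\Theta=\bar\Theta(1+4\e\vartheta)^{1/4}$, we have $\|R_\vartheta\|_{s-1}\le C_M(1+\e\cD)$. Also $\e^{-1}\|(1-J)\bar h\|_{s-1}\le C_0N$ and $\e^{-1}\|\mathsf j-1\|_s\le C_M$. By Lemma \ref{Lh}, the term containing $h$ splits into a part of the type $R_0$ and a part of the type $R_p$.

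For the momentum equation, write $\rho\Theta=\bar P+\e\bar P(r+\vartheta)+\e^2P_2$, with $\|P_2\|_s\le C_M$. By \eqref{force} and $\nabla\bar P=-\cP\nabla\bar E/3$, the terms of size $\e^{-2}$ in $\bar P$ and $\bar E$ cancel. After multiplication by $e^{-\e r}$ we obtain
\begin{equation}\label{veq}
\bar\rho\,\partial_tv+\frac1\e\nabla\big(\bar P(r+\vartheta)\big)-\dv\Psi(v)=-\frac\cP\e\av{\omega G}+R_v,
\end{equation}
where
\begin{align*}
R_v={}&-\bar\rho(\partial_t\bar u+u\cdot\nabla u)+e^{-\e r}\Big(\dv\Psi(\bar u)-\nabla P_2-\frac{\cP\eta}{\e^2}\partial_tF^L\Big)+\frac\cP\e\av{\omega G_2}\\
&+\frac{e^{-\e r}-1}\e\Big[\e\dv\Psi(v)-\nabla\big(\bar P(r+\vartheta)\big)-\cP\av{\omega G_1}\Big].
\end{align*}
By \eqref{G2},
\[
\frac1\e\av{\omega G_2}=\frac1{3\e^2}\nabla(1-J)\bar E-\frac{\eta^2}{\e^2}\partial_tJ\bar F-\frac1{\e^2}\av{\omega\,(\omega\cdot\nabla I^L)}.
\]
The terms of $R_v$ that contain $F^L$, $I^L$ or $G_1$ are bounded in $H^s$ by $C_0\ell^2+C_M\sqrt\cP\|G_1\|_s\in\cR_1$. The other terms are bounded in $H^{s-1}$ by $C_0N+C_M(1+\e\cD)\in\cR_2$.

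We now pass to $W$ in \eqref{req}, \eqref{theq}, \eqref{veq} and \eqref{feq}. Derivatives falling on the normalizing factors, outside $\cA$, contribute $C_MN$ to $\|R_0\|_s$ and $C_M$ to $\|R_p\|_{s-1}$. The two terms containing $G$ combine exactly into $\eta^{-1}\sg^*(\sqrt{\cP/4\bar E}\,G)$. In case (E), the two terms containing $H$ combine into $-\sw^*(\sqrt{\cP/4\bar E}\,H)$. In case (N) they are included in $R_0$. Lemma \ref{Lrad} finishes the proof.
\end{proof}

We next construct the operator that replaces spatial derivatives. Call an operator \emph{regular of degree $k$} if it is a finite sum of terms
\[
B(Z)\,\partial^{\beta_1}Z_{i_1}\cdots\partial^{\beta_j}Z_{i_j}\,\partial^\beta,\qquad|\beta_1|+\dots+|\beta_j|+|\beta|\le k .
\]
Here $B$ is a smooth function with values in the bounded operators on $\mathcal H$, and its derivatives are bounded uniformly in the parameters. If $|\beta_1|+\dots+|\beta_j|=n\ge1$, the coefficient is bounded in $H^{s+1-n}$. The product estimate therefore gives the following fact.
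\begin{equation}\label{reg}
\text{A regular operator of degree $k\le s+1$ and order $\le k-1$ maps $H^{k-1}$ to $L^2$ with norm $\le C_0$.}
\end{equation}

Let $\sP_1,\sP_2$ be the orthogonal projections of $\mathcal H$ onto the ranges of $\sg^*$ and $\sw^*$. They are orthogonal to each other, and we put $\sP_0=1-\sP_1-\sP_2$. We have $\sg\sg^*\ge1$ and, in case (E), $\sw\sw^*\ge1$. Hence these projections are regular of degree $0$. Moreover, the norms of $\sP_1W$ and $\sP_2W$ are equivalent to those of $\sg W$ and $\sw W$.

\begin{lemma}\label{Lop}
There are an isometry $\Phi(Z):\R^4\to\operatorname{ran}\sP_0$ and functions $a(Z),b(Z)\ge c$, uniformly smooth in $Z$, such that
\begin{equation}\label{split}
\cA=\e^{-1}\Phi\cA_0\Phi^*+\eta^{-1}(\sP_1\cA_1+\cA_1'\sP_1)+\e^{-1}(\sP_2\cA_2+\cA_2'\sP_2).
\end{equation}
Here $\cA_0$ is given by \eqref{A0}, and $\cA_i,\cA_i'$ are regular of degree $1$. Moreover, there is a regular operator $\Lambda$ of degree $s$ that commutes with $\sP_1$, $\sP_2$ and $\Phi\cA_0\Phi^*$, and has the form
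\[
\Lambda=\Lambda_0+\Lambda_1,\qquad\Lambda_0=(ab)^s(-\Delta)^{s/2},\qquad\operatorname{order}\Lambda_1\le s-1 .
\]
\end{lemma}

\begin{proof}
By \eqref{Aform}, $\eta\cA$ is regular of degree $1$. Suppose that $\sg W=\sg W'=0$, so that $f=\mathsf e+(4\eta/\e)\bar E\,\omega\cdot v$, and likewise for $f'$. Odd angular moments vanish, and \eqref{Aform} becomes
\begin{equation}\label{slow}
(\cA W,W')=\frac1\e\int\big(\Pi'\dv v+v'\cdot\nabla\Pi\big)dx,\qquad\Pi=\bar P(r+\vartheta)+\frac\cP3\mathsf e .
\end{equation}
So $\cA_2=\e(1-\sP_1)\cA(1-\sP_1)$ is regular of degree $1$. Put $\cA_1=\eta\cA$, $\cA_1'=(1-\sP_1)\cA_1$ and $\cA_2'=\sP_0\cA_2$. Then \eqref{split} holds with $\sP_0\cA\sP_0$ as its first term.

The space $\operatorname{ran}\sP_0$ is the orthogonal sum of a part with $v=0$ and a part with $r=\vartheta=\mathsf e=0$. On the second part,
\[
|W|^2=b^{-2}|v|^2,\qquad b^{-2}=\bar\rho+\frac{4\cP\eta^2}{3\e^2}\bar E .
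\]
Hence on $\operatorname{ran}\sP_0$ the linear forms $\Pi$ and $v_j$ are represented by vectors $a\phi_0$ and $b\phi_j$, where $\phi_0,\dots,\phi_3$ are orthonormal. We have $a\ge\sqrt{\bar P}$, because the $r$-axis lies in $\operatorname{ran}\sP_0$. Define $\Phi(\pi,m)=\pi\phi_0+\sum m_j\phi_j$. Then \eqref{slow} says that $\sP_0\cA\sP_0=\e^{-1}\Phi\cA_0\Phi^*$.

Now set
\[
\mathcal N_0(\pi,m)=-\cA_0^2(\pi,m)+\big(0,\ b^{-1}\curl(a^2b^4\curl(b^{-1}m))\big).
\]
The second operator gives zero when composed with $\cA_0$ on either side. So $\mathcal N_0$ commutes with $\cA_0$. Its principal part is $-a^2b^2\Delta$. With $\sP_3=\sP_0-\Phi\Phi^*$, define
\[
\mathcal N=\Phi\mathcal N_0\Phi^*-a^2b^2\sum_{i=1}^3\sP_i\Delta\sP_i .
\]
This operator is regular of degree $2$, has principal part $-a^2b^2\Delta$, and commutes with $\sP_1$, $\sP_2$ and $\Phi\cA_0\Phi^*$. Take $\Lambda=\mathcal N^{s/2}$.
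\end{proof}

It remains to state the basic energy estimate. Put $\mathsf d(Y)=\|\sP_pY\|_1+\eta^{-1}\|\sP_1Y\|+\sqrt\lambda\|\sP_2Y\|$.

\begin{lemma}\label{Len}
Let $Y\in C([0,T];L^2)$ with $\sP_pY\in L^2_TH^1$. Suppose that $\mathcal LY=B_0+\sP_pB_p+\eta^{-1}\sP_1B_1+\sqrt\lambda\,\sP_2B_2$. Then
\[
\frac d{dt}\|Y\|^2+c\,\mathsf d(Y)^2\le C_M\|Y\|^2+C_0\big(\|B_0\|\|Y\|+\|B_p\|_{-1}^2+\|B_1\|^2+\|B_2\|^2\big).
\]
\end{lemma}

\begin{proof}
For fixed parameters, Friedrichs' mollifiers justify the following integrations by parts. Let $f,\mathsf e,v,g$ be the variables corresponding to $Y$. By \eqref{Aform},
\[
(\cA Y,Y)=\int\frac{\cP\nabla\bar E}{4\bar E^2}\cdot\Big[\frac1{2\eta}\av{\omega f^2}-\frac4{3\e}\bar E\,\mathsf e\,v\Big]dx
=\int\frac{\cP\nabla\bar E}{8\eta\bar E^2}\cdot\av{\omega g(2f-g)}\,dx .
\]
The second equality uses $\av{\omega(f-g)^2}=(8\eta/3\e)\bar E\,\mathsf e\,v$. Hence $|(\cA Y,Y)|\le C_0\eta^{-1}\|\sP_1Y\|\|Y\|$. We also have $|(\cT Y,Y)|\le C_M\|Y\|^2$ and $(\cK Y,Y)\ge c\|\sP_pY\|_1^2-C_0\|Y\|^2$. The two relaxation terms control the rest of $\mathsf d(Y)^2$. Young's inequality gives the result.
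\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
The principal symbol of $\Lambda$ is scalar. So its commutator with a regular operator of degree $k\le1$ is regular of degree $s+k$ and has order at most $s+k-1$. Thus \eqref{reg} applies to such commutators. It also gives $\|\Lambda_1W\|_j\le C_0\|W\|_{s-1+j}$ for $j=0,1$.

Apply $\Lambda$ to \eqref{Weq}. By Lemma \ref{Lop}, the acoustic term in \eqref{split} produces no commutator. So $Y=\Lambda W$ solves the equation of Lemma \ref{Len} with
\begin{align*}
B_0={}&\Lambda R_0+\Lambda_1R_p+(\partial_t\Lambda)W+[\cT,\Lambda]W+[\cK,\Lambda_0]W-\Lambda_1\cK W\\
&+\eta^{-1}[\cA_1',\Lambda]\sP_1W+\e^{-1}[\cA_2',\Lambda]\sP_2W,\\
B_p={}&\Lambda_0R_p+\cK\Lambda_1W,\\
B_1={}&\Lambda\sg^*R_g+[\cA_1,\Lambda]W+\eta^{-1}[\bar\sigma\sg^*\sg,\Lambda]\sP_1W,\\
B_2={}&\Lambda\sw^*R_w+(\e\sqrt\lambda)^{-1}[\cA_2,\Lambda]W+\sqrt\lambda\,[\bar\sigma_a\sw^*\sw,\Lambda]\sP_2W .
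\end{align*}
In case (N), $B_2$ and all terms with $\sP_2$ are absent. In case (E) we have $\e^{-1}\le\sqrt\lambda$.

Since $\cK=\sP_p\cK\sP_p$ and $\Lambda_0$ is scalar, $\|[\cK,\Lambda_0]W\|+\|\Lambda_1\cK W\|\le C_0\|\sP_pW\|_{s+1}$. Also $\|(\partial_t\Lambda)W\|\le C_0N\|W\|_s$ and $\|[\cT,\Lambda]W\|\le C_M$. Therefore
\begin{gather*}
\|B_0\|\le C_0\big(\|R_0\|_s+\|R_p\|_{s-1}\big)+C_M(N+\cD)\in\cR_1,\qquad\|B_p\|_{-1}\le C_0\|R_p\|_{s-1}+C_M\in\cR_2,\\
\|B_1\|+\|B_2\|\le C_0\big(\|R_g\|_s+\|R_w\|_s\big)+C_M+C_0\big(\eta^{-1}\|\sP_1W\|_{s-1}+\sqrt\lambda\,\|\sP_2W\|_{s-1}\big).
\end{gather*}
Ellipticity and interpolation give $\|W\|_s\le C_0(\|\Lambda W\|+\|W\|)$. The same bound holds for $\sP_1W$ and $\sP_2W$, and $\Lambda\sP_iW=\sP_iY$. Similarly, $\|\sP_pW\|_{s+1}\le C_0(\|\sP_pY\|_1+\|W\|_s)$. Hence
\[
\cD\le C_0\big(\mathsf d(Y)+\mathsf d(W)\big)+C_M .
\]
By interpolation, for every $\beta>0$,
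\[
\eta^{-1}\|\sP_1W\|_{s-1}+\sqrt\lambda\,\|\sP_2W\|_{s-1}\le\beta\,\mathsf d(Y)+C_0(\beta)\,\mathsf d(W).
\]

Fix $\beta$ small, and then $K_0$ large, both independent of $M$. Put $\mathcal E=\|Y\|^2+K_0\|W\|^2$, which is equivalent to $\|W\|_s^2$. Lemma \ref{Len}, applied to $Y$ and to $W$, yields
\[
\mathcal E'+c\,\cD^2\le\phi_1\sqrt{\mathcal E}+\phi_2^2,\qquad\phi_1\in\cR_1,\quad\phi_2\in\cR_2 .
\]
The right side is at most $\psi(t)(1+\mathcal E)$, with $\|\psi\|_{L^1(0,T)}\le C_0+o_M$. Choose $T(M)$ and $\e(M)$ so small that all the terms $o_M$ are at most $1$. Gronwall's lemma and \eqref{init} give $\mathcal M(T)\le C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $\mathcal M(0)\le M_*$. Take $M=2M_*$ in Proposition \ref{P}. By continuity and the continuation criterion, the solution exists on $[0,T(M)]$ with $\mathcal M\le M_*$. Then \eqref{unif} follows from \eqref{ansatz}, \eqref{refest}, \eqref{layer} and \eqref{Iperp}.
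\end{proof}

\section{Convergence in the diffusion regimes}\label{S4}

We extract subsequences freely, since the limit will be shown to be unique. In particular, we may assume that $\eta/\e$ converges. We first treat the thermodynamic variables.

\begin{lemma}\label{Lc1}
We have $Z^\e\to Z$ in $C([0,T];H^{s'})$ for all $s'<s+1$, $\bar u^\e\to\bar u$ in $L^2_TH^s_{\rm loc}$, and $u^\e\rightharpoonup u$ weakly in $L^2_TH^{s+1}$. The limits satisfy \eqref{class} and \eqref{ref}, with $\dv u=Q$.
\end{lemma}

\begin{proof}
The embedding $H^{s+1}_\nu\subset H^{s'}$ is compact. So the convergences follow from \eqref{refest}, \eqref{unif} and the Aubin--Lions--Simon lemma \cite{Si}. System \eqref{ref} is affine in $u$, so it passes to the limit. By \eqref{req}, $\dv v^\e=-\e D_tr^\e\to0$ in distributions. Hence $\dv u=Q$.
\end{proof}

\begin{lemma}\label{Lc2}
We have $u^\e\to u$ in $L^2_TH^s_{\rm loc}$ and $p^\e\to0$ in $L^2_TL^2_{\rm loc}$.
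\end{lemma}

\begin{proof}
Let $U^\e=(\pi^\e,m^\e)=\Phi^*W$, and apply $\Phi^*$ to \eqref{Weq}. Since $\Phi^*\sg^*=0$ and $\Phi^*\sw^*=0$, \eqref{split} gives
\[
\partial_tU^\e+\e^{-1}\cA^\e_0U^\e=(\partial_t\Phi^*)W+\Phi^*\big[R_0+R_p-\cT W-\cK W-\eta^{-1}\cA_1'\sP_1W-\e^{-1}\cA_2'\sP_2W\big].
\]
The right side is bounded in $L^1_TH^{s-1}$. The coefficients satisfy the assumptions of Lemma \ref{Ldecay}, by Lemma \ref{Lc1} and because $s\ge4$. So $\pi^\e\to0$ and $\dv(bm^\e)\to0$ in $L^2_TL^2_{\rm loc}$.

The same equation shows that $\partial_t\curl(m^\e/b^\e)$ is bounded in $L^1_TL^2$. By \cite{Si}, $\curl(m^\e/b^\e)$ is relatively compact in $L^2_TL^2_{\rm loc}$. Let $m$ be the weak limit of $m^\e$, and put $n^\e=m^\e-m$. Along a subsequence, for almost every $t$, both $\dv(bn^\e)$ and $\curl(n^\e/b)$ tend to zero in $L^2_{\rm loc}$. At such a time, let $n$ be a weak limit point of $n^\e(t)$ in $H^s$. Then $bn$ is divergence free and $n/b$ is curl free. So $\|n\|^2=(bn,n/b)=0$. By Rellich's theorem and dominated convergence, $m^\e\to m$ in $L^2_TL^2_{\rm loc}$.

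Finally, $\sP_1W$ and $\sP_2W$ are $O(\e)$ in $L^2_TH^s$. Hence $v^\e-b^\e m^\e$ and $p^\e-a^\e\pi^\e$ tend to zero in $L^2_TL^2$. Interpolation with the bound for $v^\e$ in $L^2_TH^{s+1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The convergence of $\rho^\e,\Theta^\e,I^\e$ follows from \eqref{ansatz} and Lemma \ref{Lc1}, since $\|\e f\|_s\le C_0\sqrt\e$ and $\|\sigma_0^\e-\bar\sigma_0\|_s\le C_0\e$. By \eqref{Iperp} and Lemma \ref{Lc2},
\begin{equation}\label{fick}
\eta^{-1}(I^\e)^\perp\to3\omega\cdot\cF\quad\text{in }L^1_TL^2_{\rm loc}.
\end{equation}
Lemma \ref{Lc1} gives all the equations in \eqref{limit} except the momentum equation.

For that equation we use the conservation of total momentum in \eqref{sys}:
\[
\partial_t\Big(\rho u+\frac{\cP\eta}{\e^2}F\Big)+\dv\Big(\rho u\otimes u+\frac\cP{\e^2}\av{\Omega I}\Big)+\frac1\e\nabla p=\dv\Psi(u).
\]
Test it with a divergence-free field $\varphi\in C_c^\infty([0,T)\times\R^3)$. By \eqref{fick}, $\cP\eta\e^{-2}F^\e\to\delta\cF$. By \eqref{Iperp}, $\av{\Omega I}=\av{\Omega I^L}+\e\av{\Omega g}$. The layer contributes
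\[
\frac{\cP\eta^2}{\e^2}\int\frac{\av{\Omega I_0^\e}}{\sigma_0^\e}:\nabla\varphi(0)\,dx+o(1),
\]
which accounts for the last term on the left of \eqref{impulse}. Next,
\[
\frac\cP\e\|\av{\Omega g}\|_{L^2_TH^s}\le C_0\frac{\sqrt\cP\,\eta}\e .
\]
If $\delta=0$, this tends to zero. If $\delta>0$, then $\e\eta^{-2}\av{\Omega g}$ is bounded in $L^2_TH^s$, and we show in the Appendix that its weak limit is $\mathbb S$. This proves the momentum equation and its initial condition.

It remains to prove uniqueness. A solution of \eqref{limit} in the class \eqref{class} solves \eqref{ref} with $Q=\dv u$. So $u=\bar u+v$ with $\dv v=0$. With $\varrho=\rho+\frac43\delta E$, the momentum equation reads
\begin{equation}\label{vlim}
\varrho\,\partial_tv-\dv\Big(\Psi(v)+\frac{8\delta E}{15\sigma}(\nabla v)^\circ\Big)+\nabla\varpi=R(Z,v).
\end{equation}
The right side consists of $\varrho\partial_t\bar u$, $u\partial_t\varrho$, $\partial_tq$, and divergences of smooth functions of $Z$ times $\nabla\bar u$, $\nabla q$, $u\otimes u$ or $u\otimes q$. By the Lax--Milgram lemma, multiplication by $\varrho$ followed by the Leray projection is an isomorphism of the divergence-free fields in $L^2$. It follows that $\partial_tv\in L^2_TL^2$, and that $v(0)$ is determined by the data.

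Take two solutions, denote differences by a tilde, and let $N=N_1+N_2$. Put
\[
X^2=\|\nu\tilde Z\|^2+\big(K(Z_1)\nabla(\nu\tilde Z),\nabla(\nu\tilde Z)\big),\qquad X_1=\|\tilde Z\|_{2,\nu}+\|\partial_t\tilde Z\|_{0,\nu}.
\]
The form of $Q$, and \eqref{riesz} with $k=-1,0,-2$, give
\[
\|(\tilde{\bar u},\tilde q)\|\le CX,\qquad\|(\tilde{\bar u},\tilde q)\|_1+\|\partial_t(\tilde{\bar u},\tilde q)\|_{-1}\le C(X_1+NX).
\]
Hence $\|\tilde R\|_{-1}\le CX_1+CN(X+\|\tilde v\|)$. Apply the energy estimate of Lemma \ref{Lref}, with $\alpha=0$, to the difference of the equations \eqref{para}. Test the difference of the equations \eqref{vlim} with $\tilde v$, using $\|\tilde\varrho\,\partial_tv_2\|_{-1}\le CX\|\partial_tv_2\|$. We obtain
\begin{align*}
\frac d{dt}X^2+cX_1^2&\le CN^2\big(X^2+\|\tilde v\|^2\big),\\
\frac d{dt}(\varrho_1\tilde v,\tilde v)&\le CX_1^2+C\big(N^2+\|\partial_tv_2\|^2\big)\big(X^2+\|\tilde v\|^2\big).
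\end{align*}
Add a small multiple of the second inequality to the first. Gronwall's lemma gives $\tilde Z=0$ and $\tilde v=0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

Put $\mathsf S=\eta S$ and $\mathsf h=\cP h=\av{(1-\eta\,\omega\cdot u)\mathsf S}$. The transfer equation is now $\eta\partial_tI+\omega\cdot\nabla I=\mathsf S$, and the radiative force is $-\eta\e^{-2}\av{\omega\mathsf S}$.

\emph{The reference state.} We take $Z=\bar\theta$, $\bar P=1$ and $\bar\rho=1/\bar\Theta$. Let $\Sigma\phi=\bar\sigma_a\phi+\bar\sigma_s\phi^\perp$. On $L^2$, the operator $\omega\cdot\nabla$ is skew-adjoint, and $\Sigma$ is bounded with $\Sigma\ge\inf\bar\sigma_a>0$. So $\omega\cdot\nabla+\Sigma$ is invertible. Use the weight $\nu(\beta x)$ with $\beta$ small, and induction on the number of derivatives. This shows that the inverse is bounded on $H^k$ and on $H^k_\nu$ for $0\le k\le s$, with a norm controlled by $\|\bar\theta\|_{s+1}$. Define $\bar I$, with $\bar I-1\in L^2$, and $\bar{\mathsf h}$ by
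\[
\omega\cdot\nabla\bar I+\Sigma(\bar I-\bar\Theta^4)=0,\qquad\bar{\mathsf h}=\bar\sigma_a(\bar\Theta^4-\av{\bar I}).
\]
On bounded sets of $H^{s+1}_\nu$, the maps $\bar\theta\mapsto\bar I-1$ and $\bar\theta\mapsto\bar{\mathsf h}$ are Lipschitz in each of these norms. Also $\|\partial_t\bar I\|_{k,\nu}\le C\|\partial_t\bar\theta\|_{k,\nu}$ for $0\le k\le s$. In place of \eqref{ref} we solve
\[
D_t\bar\theta=Q:=\frac{\kappa\Delta\bar\Theta-\bar{\mathsf h}}{c_V+1},\qquad\bar\Theta(0)=\Theta_0 .
\]
This is a scalar equation \eqref{para} with an extra term of order zero, and $Q$ does not contain $u$. So the proof of Lemma \ref{Lref} applies. It gives the bounds \eqref{refest} for $Z$, $\bar u$ and $\bar{\mathsf h}$, together with $\|\bar I-1\|_s\le C_0$ and $\|\partial_t\bar I\|_s\le C_0N$.

\emph{Uniform estimates.} Define $r,\vartheta,v$ by \eqref{ansatz}, and put $I=\bar I+\e f$. Let $W=(r,\sqrt{c_V}\,\vartheta,\sqrt{\bar\rho}\,v)$, $\cD=\|(\vartheta,v)\|_{s+1}$ and $\ell=0$. Assume $\mathcal M(T)\le M$. By \eqref{source},
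\[
\mathsf S=-\Sigma(I-\bar\Theta^4)+\e\mathsf R,\qquad\|\mathsf R\|_s\le C_M(1+\|I-1\|_s).
\]
Let $|\cdot|_s$ be an equivalent Hilbert norm on $H^s$ that gives large weights to the derivatives of low order. If $(\eta\partial_t+\omega\cdot\nabla+\Sigma)\phi=\psi$, the energy method gives
\[
\eta\frac d{dt}|\phi|_s^2+c|\phi|_s^2\le C_0\|\psi\|_s^2 .
\]
First take $\phi=I-1$, for which $\psi=\bar\sigma_a(\bar\Theta^4-1)+\e\mathsf R$. For $\e\le\e(M)$ we get $\|I-1\|_s\le C_0$, and hence $\|\mathsf R\|_s\le C_M$. Next take $\phi=f$, for which $\psi=\mathsf R-(\eta/\e)\partial_t\bar I$. Since $\|f(0)\|_s\le C_0/\e$ and $\eta\le\e^2$,
\begin{equation}\label{fT}
\|f\|_{L^2_TH^s}\le C_0+o_M .
\end{equation}
Consequently
\[
\|\mathsf h\|_s+\frac\eta{\e^2}\|\av{\omega\mathsf S}\|_s+\frac1\e\|\mathsf h-\bar{\mathsf h}\|_s\le C_M+C_0\|f\|_s\in\cR_1 .
\]
So all the radiative terms in the equations for $(r,\vartheta,v)$ are of the type $R_0$. The other terms are those of \eqref{req}, \eqref{theq} and \eqref{veq} with $\cP=0$. Thus $W$ solves \eqref{Weq} with the component $W_f$ and the maps $\sg,\sw$ deleted. Lemmas \ref{Lop} and \ref{Len} hold with $\sP_1=\sP_2=0$, and so does the proof of Proposition \ref{P}. This gives uniform existence.

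\emph{Convergence.} Lemmas \ref{Lc1} and \ref{Lc2} apply with the same proofs. By \eqref{fT}, $I^\e-\bar I^\e\to0$ in $L^2_TH^s$. By the Lipschitz bound, $\bar I^\e$ converges in $C([0,T];H^s)$ to the solution $I$ of the last equation in \eqref{limitT}. Therefore the radiative force converges to $\delta'(\sigma_a+\sigma_s)F$. Testing the momentum equation with divergence-free fields gives \eqref{limitT} and its initial condition.

For uniqueness, take two solutions. The bound for $(\omega\cdot\nabla+\Sigma)^{-1}$ gives $\|\tilde I\|_{0,\nu}\le CX$ and $\|\partial_t\tilde I\|_{0,\nu}\le C(X_1+NX)$. So the two inequalities at the end of Section \ref{S4} remain valid, and the solutions coincide. \hfill$\square$

\appendix
\section{Moments of the source term}

\emph{Proof of Lemma \ref{Lsource}.} We write \eqref{source} as
\begin{equation}\label{Sform}
S=\Gamma^{-3}\big[\lambda\sigma_a(\Theta^4-E')-\eta^{-2}\sigma(\Gamma^4I-E')\big].
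\end{equation}
Direct integration gives $\av{\Gamma^{-2}}=1$. Hence $\av{\Gamma^{-2}(\Gamma^4I-E')}=0$, and
\[
h=\gamma^{-1}\av{\Gamma S}=\lambda\gamma^{-1}\sigma_a(\Theta^4-E').
\]
For every integer $k$ we have $\Gamma^k=1-k\eta\,\omega\cdot u+O(\eta^2|u|^2)$. Insert $I=E+I^\perp$. It follows that
\[
\|E'-E\|_s+\big\|\Gamma^{-3}(\Gamma^4I-E')-(I^\perp-4\eta E\,\omega\cdot u)\big\|_s\le C_0\eta^2\sk .
\]
Since $(\Gamma^{-3})^\perp=O(\eta|u|)$ and $\lambda\eta^2\le2$, both claims follow. \hfill$\square$

\medskip
\emph{Identification of $\mathbb S$.} Let $\delta>0$, and let $\mathbb S'$ be a weak limit of $\e\eta^{-2}\av{\Omega g}$. For $t>0$ it is also the limit of $\eta^{-2}\av{\Omega I}$. Multiply the transfer equation by $\Omega$ and average. By \eqref{Sform} and $\av{\Omega\otimes\omega}=0$,
\[
\partial_t\av{\Omega I}+\frac1\eta\av{\Omega\,\omega\cdot\nabla I^\perp}
=\gamma h\av{\Omega\Gamma^{-3}}-\frac\sigma{\eta^2}\Big[\gamma\av{\Omega I}-\gamma\eta\av{\Omega(\omega\cdot u)I^\perp}-E'\av{\Omega\Gamma^{-3}}\Big].
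\]
For every matrix $X$ we have $\av{\Omega\,(X\omega\cdot\omega)}=\frac2{15}X^\circ$. In particular,
\[
\av{\Omega\Gamma^{-3}}=\tfrac45\eta^2(u\otimes u)^\circ+O(\eta^3).
\]
Moreover $\eta^2h\to0$ uniformly, since $\lambda\eta^2\to0$ in case (N) and $\Theta^4-E'\to0$ in case (E). Using \eqref{fick} and Lemma \ref{Lc2}, we pass to the limit in distributions on $t>0$:
\[
\tfrac25(\nabla\cF)^\circ=-\sigma\Big[\mathbb S'-\tfrac25(u\otimes\cF)^\circ-\tfrac45E(u\otimes u)^\circ\Big].
\]
Substituting $\cF=\frac43Eu+q$ and $\nabla E=-3\sigma q$, we find that $\mathbb S'$ is the tensor $\mathbb S$ in \eqref{stress}. \hfill$\square$

\end{document}
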